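\documentclass{article}
\usepackage[top=30truemm, bottom=30truemm, left=25truemm, right=25truemm]{geometry}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Notation}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}

\allowdisplaybreaks

\title{Convex subsets and Terwilliger algebras of generalized wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The simple components and the primitive central idempotents of the Terwilliger algebra of a generalized wreath product of association schemes were determined by Y.~Watanabe in arXiv:2305.19258.
We give a short, self-contained proof of this theorem, for arbitrary factors over an arbitrary finite poset.
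The proof attaches one idempotent to each convex subset of the poset.
A computation on generators identifies the algebra cut out by each idempotent, and a minimality argument shows that the idempotents sum to the identity.
\end{abstract}

\section{Introduction}

Association schemes provide a common language for permutation groups, codes and designs; see \cite{Bai04, BBIT} for general accounts.
Terwilliger \cite{Ter} attached to a scheme with a base point a semi-simple matrix algebra, which now bears his name.
When a scheme is built from smaller ones, it is natural to ask how this algebra is built from the algebras of the factors.
The answer was found for direct products in \cite{HKM}, for various special wreath products in \cite{BST, HKM, K}, and for the wreath product of any two schemes by Muzychuk and Xu \cite{MX}.
Both products are instances of the generalized wreath product over a poset, which Bailey \cite{Bai} defined for symmetric schemes after the model of permutation groups \cite{BPRS}.
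Watanabe \cite{W} removed the symmetry assumption and decomposed the Terwilliger algebra of every generalized wreath product into simple algebras \cite[Theorems 9.10 and 9.11]{W}.

This paper gives a simpler proof of Watanabe's decomposition (see Theorem \ref{thm:T}).
The proof in \cite{W} works with generating subspaces indexed by sextuples of subsets of the poset.
It checks, by case analyses on pairs of such subspaces, that the proposed components are ideals and are mutually orthogonal, and then it expands the adjacency algebra and its dual along them.
We use instead generators attached to single elements of the poset (see Proposition \ref{prop:gen}), and one idempotent $z_K$ for each convex subset $K$.
Multiplying a generator by $z_K$ takes only three cases, and gives the whole algebra cut out by $z_K$ (see Lemma \ref{lem:action}).
Orthogonality follows in a few lines (see Lemma \ref{lem:orth}), and completeness follows by choosing a smallest convex subset (see Lemma \ref{lem:sum}).
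The labels of the individual components enter only in the last step, when a tensor product is distributed over direct sums.

No result of \cite{W} is used in our proofs, but the theorems below, their formulas and much of the notation come from that paper.
Our generators lie in the subspaces of \cite[Lemmas 4.3 and 6.1]{W}, and our Lemma \ref{lem:cut} is a variant of \cite[Lemmas 7.2 and 7.3]{W}.
The choice made in Lemma \ref{lem:sum} imitates the way in which Munn and Ponizovski\u{\i} find the apex of a simple module of a finite semigroup; see \cite{GMS}.
We borrow only the idea from that theory.

The paper is arranged as follows.
In Section 2, we recall the standard facts on association schemes.
In Section 3, we define the generalized wreath product and show that it is a scheme.
In Section 4, we give generators of its Terwilliger algebra.
In Sections 5 and 6, we recover the results of \cite{W} on the adjacency algebra and on the ideal generated by the all-ones matrix; the proof of Theorem \ref{thm:T} does not depend on these two sections.
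In Section 7, we prove the decomposition.
In Section 8, we list some special cases.

We end the introduction with our conventions on matrices.
We write $\operatorname{Mat}_X(\mathbb{C})$ for the algebra of complex matrices indexed by a finite set $X$, and $I$ and $J$ for its identity and all-ones matrices.
The span of a matrix $B$ is $\langle B \rangle$, and a product of subspaces means the span of the products of their elements.
If $X = \prod_{p \in P} X_p$ and $S \subset P$, we put $X_S = \prod_{p \in S} X_p$ and identify $B \in \operatorname{Mat}_{X_S}(\mathbb{C})$ with $B \otimes I \in \operatorname{Mat}_X(\mathbb{C})$.
Thus matrices belonging to disjoint subsets of $P$ commute, and their product is their Kronecker product.
The identity and all-ones matrices on $X_S$ are written $I_S$ and $J_S$.

\section{Association schemes}

In this section, we fix notation for a single scheme.

Let $\{R_i\}_{i=0}^d$ be a partition of $X \times X$ into non-empty sets, let $A_i$ be the $(0,1)$-matrix of $R_i$, and let $\mathcal{A}$ be the span of the $A_i$.
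The pair $\mathfrak{X} = (X, \{R_i\}_{i=0}^d)$ is an association scheme if $A_0 = I$, the transpose of each $A_i$ is some $A_{i'}$, and the adjacency algebra $\mathcal{A}$ is closed under multiplication.
The scheme is commutative if $\mathcal{A}$ is, and symmetric if $i' = i$ for all $i$.
We have $A_iJ = JA_i = \mathsf{k}_iJ$, where $\mathsf{k}_i > 0$ is the valency of $R_i$.
Hence $E_0 = |X|^{-1}J$ is a central idempotent of $\mathcal{A}$, and $\mathcal{A}E_0 = \langle J \rangle$.

Fix $x \in X$, and let $E_i^*$ be the diagonal matrix whose $(y,y)$-entry is $(A_i)_{x,y}$.
The $E_i^*$ are orthogonal idempotents with sum $I$, and they span the dual adjacency algebra $\mathcal{A}^*$.
The Terwilliger algebra $\mathcal{T}$ is generated by $\mathcal{A}$ and $\mathcal{A}^*$.
The algebras $\mathcal{A}$ and $\mathcal{T}$ are closed under transposition and complex conjugation, so they are semi-simple.
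Put $\mathcal{J} = \mathcal{T}J\mathcal{T}$.
The next lemma is the standard description of the primary component (cf.\ \cite{Ter}).

\begin{lem}\label{lem:primary}
The ideal $\mathcal{J}$ is a full matrix algebra with basis $\{E_i^*JE_j^*\}_{i,j=0}^d$, and it contains $E_0$ and $E_0^*$.
Its identity element $\epsilon = \sum_{i=0}^d \mathsf{k}_i^{-1}E_i^*JE_i^*$, called the principal idempotent, is central in $\mathcal{T}$.
\end{lem}
\begin{proof}
Let $\mathbf{1}$ be the all-ones vector and $\hat{x}$ the characteristic vector of $x$.
Since $A_i\hat{x} = E_{i'}^*\mathbf{1}$, we have $\mathcal{A}\hat{x} = \mathcal{A}^*\mathbf{1}$.
This space is stable under both $\mathcal{A}$ and $\mathcal{A}^*$, so it equals $\mathcal{T}\mathbf{1}$.
As $J = \mathbf{1}\mathbf{1}^{\mathsf{T}}$, it follows that $\mathcal{J} = \mathcal{A}^*J\mathcal{A}^*$.
The matrices $\mathsf{k}_j^{-1}E_i^*JE_j^*$ multiply as matrix units, and $E_0^* = E_0^*JE_0^*$.
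Finally, $\epsilon t = \epsilon t \epsilon = t\epsilon$ for $t \in \mathcal{T}$, because $\epsilon t$ and $t \epsilon$ lie in $\mathcal{J}$.
\end{proof}

\section{Generalized wreath products of association schemes}

Let $P$ be a non-empty finite poset.
For $S \subset P$, let $S^\downarrow$ (resp.\ $S^\uparrow$) be the set of elements lying strictly below (resp.\ above) some element of $S$.
We write $p^\downarrow$ and $p^\uparrow$ when $S = \{p\}$.
The set $S$ is a down-set if $S^\downarrow \subset S$, an up-set if $S^\uparrow \subset S$, convex if $S^\downarrow \cap S^\uparrow \subset S$, and an anti-chain if $S \cap S^\downarrow = \emptyset$.
The empty set has all four properties.

For each $p \in P$, let $\mathfrak{X}_p = (X_p, \{R_{p,i}\}_{i=0}^{d_p})$ be an association scheme with a base point $x_p$.
The objects of Section 2 for $\mathfrak{X}_p$ carry a subscript $p$.
We abbreviate
\begin{align*}
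e_p = E_{p,0}, && f_p = E_{p,0}^*, && e_S = \prod_{p \in S} e_p, && f_S = \prod_{p \in S} f_p.
\end{align*}
Put $X = \prod_{p \in P} X_p$ and $x = (x_p)_{p \in P}$.
Let $\mathbb{I}$ be the set of sequences $i = (i_p)_{p \in M}$, where $M$ is an anti-chain and $1 \le i_p \le d_p$.
The relation $R_i$ consists of the pairs $(y,y') \in X \times X$ such that $\max\{p \mid y_p \neq y'_p\} = M$ and $(y_p,y'_p) \in R_{p,i_p}$ for $p \in M$.
These relations partition $X \times X$.
If we put $i_p = 0$ for $p \notin M \cup M^\downarrow$, then $R_i$ is defined by the conditions $(y_p,y'_p) \in R_{p,i_p}$ for all $p \notin M^\downarrow$.
Therefore
\begin{align}\label{AE}
A_i = J_{M^\downarrow} \prod_{p \in M} A_{p,i_p},
&&
E_i^* = \prod_{p \notin M^\downarrow} E_{p,i_p}^*.
\end{align}

Call a product $B = \prod_{p \in P} B_p$ with $B_p \in \mathcal{A}_p$ admissible if $B_p \neq I$ implies $B_q \in \langle J_q \rangle$ for all $q < p$.

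\begin{thm}[{\cite[Theorem 3]{Bai}, \cite[Theorem 3.5]{W}}]\label{thm:X}
The pair $\mathfrak{X} = (X, \{R_i\}_{i \in \mathbb{I}})$ is an association scheme, and its adjacency algebra is spanned by the admissible products.
If all the $\mathfrak{X}_p$ are commutative (resp.\ symmetric), then so is $\mathfrak{X}$.
\end{thm}
\begin{proof}
Each $A_i$ is admissible.
Conversely, an admissible $B$ is constant on each $R_i$.
Indeed, its $(y,y')$-entry is $\prod_p (B_p)_{y_p,y'_p}$, and the factors with $p \notin M^\downarrow$ are constant on $R_i$.
If $B_p = I$ for some $p \in M$, one of these factors is zero; otherwise $B_q \in \langle J_q \rangle$ for all $q \in M^\downarrow$, and the remaining factors are constant too.
So the admissible products and the $A_i$ have the same span.
Since $\langle J_q \rangle$ is an ideal of $\mathcal{A}_q$, a product of two admissible products is admissible.
The other assertions are immediate from \eqref{AE}.
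\end{proof}

The scheme $\mathfrak{X}$ is the generalized wreath product of the $\mathfrak{X}_p$ over $P$.
From now on, $\mathcal{A}$, $\mathcal{A}^*$, $\mathcal{T}$, $\mathcal{J}$ and $\epsilon$ refer to $\mathfrak{X}$ and $x$.
For a subposet $Q$, the symbols $\mathcal{T}_Q$, $\mathcal{J}_Q$ and $\epsilon_Q$ refer to the generalized wreath product over $Q$ with base point $(x_p)_{p \in Q}$.
For $Q = \emptyset$ we put $\mathcal{T}_Q = \mathcal{J}_Q = \langle I \rangle$ and $\epsilon_Q = I$.

\section{Terwilliger algebra}

In this section, we give the generators on which the rest of the paper is based.

\begin{prop}\label{prop:gen}
The algebras $\mathcal{A}$ and $\mathcal{A}^*$ are generated, respectively, by the matrices
\begin{align*}
a\,e_{p^\downarrow} \quad (p \in P,\ a \in \mathcal{A}_p),
&&
b\,f_{p^\uparrow} \quad (p \in P,\ b \in \mathcal{A}_p^*).
\end{align*}
Hence the two families together generate $\mathcal{T}$.
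\end{prop}
\begin{proof}
Let $i = (i_p)_{p \in M} \in \mathbb{I}$.
By \eqref{AE}, the matrix $A_i$ is a scalar multiple of $\prod_{p \in M} A_{p,i_p}e_{p^\downarrow}$, and $E_i^* = \prod_{p \notin M^\downarrow} E_{p,i_p}^*f_{p^\uparrow}$.
Conversely, $a\,e_{p^\downarrow}$ is admissible, so it lies in $\mathcal{A}$.
The matrix $b\,f_{p^\uparrow}$ is diagonal.
For $(x,y) \in R_i$, its $(y,y)$-entry is $0$ if $p \in M^\downarrow$ and is $b_{y_p,y_p}$ otherwise.
In both cases the entry depends only on $i$, so $b\,f_{p^\uparrow} \in \mathcal{A}^*$.
\end{proof}

Below, the word ``dually'' refers to reversing the order of $P$ and exchanging $(\mathcal{A}_p, e_p)$ with $(\mathcal{A}_p^*, f_p)$.

A cut of $P$ is a partition $(D,K,U)$ of $P$ into three possibly empty parts, such that $D$ is a down-set and $U$ is an up-set.
The middle part $K$ is then convex.
The idempotent of the cut is $\pi = e_Df_U$.

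\begin{lem}\label{lem:cut}
Let $\pi$ be the idempotent of a cut $(D,K,U)$.
Then $\mathcal{T}$ contains $\pi$, and it contains
\begin{align*}
\mathcal{A}_p\pi \quad (p \in \min K), &&
\mathcal{A}_p^*\pi \quad (p \in \max K), &&
\mathcal{T}_p\pi \quad (p \in \min K \cap \max K).
\end{align*}
\end{lem}
\begin{proof}
We have $e_D = \prod_{p \in D} e_pe_{p^\downarrow} \in \mathcal{T}$, and dually $f_U \in \mathcal{T}$.
If $p \in \min K$, then $p^\downarrow \subset D$, so $a\pi = (a\,e_{p^\downarrow})\pi \in \mathcal{T}$ for $a \in \mathcal{A}_p$.
The case $p \in \max K$ is dual.
The last case follows from these two, because $t \mapsto t\pi$ is multiplicative on $\mathcal{T}_p$ when $p \in K$.
\end{proof}

\section{Irreducible representations of the adjacency algebra}

This section shows the method in an easier setting.
Let $\mathcal{A}_p = \bigoplus_{j=0}^{l_p} \mathcal{A}_{p,j}$ be the decomposition into simple ideals, with $\mathcal{A}_{p,0} = \langle J_p \rangle$, and let $E_{p,j}$ be the identity element of $\mathcal{A}_{p,j}$.

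\begin{thm}[{\cite[Theorems 5.4 and 5.5]{W}}]\label{thm:A}
The algebra $\mathcal{A}$ is the direct sum of the simple ideals
\[
J_{P \setminus (M \cup M^\uparrow)} \otimes \bigotimes_{p \in M} \mathcal{A}_{p,j_p} \otimes I_{M^\uparrow},
\]
where $M$ is an anti-chain and $1 \le j_p \le l_p$.
Their identity elements are $e_{P \setminus (M \cup M^\uparrow)} \prod_{p \in M} E_{p,j_p}$.
\end{thm}
\begin{proof}
Expand $I = \prod_p (e_p + (I - e_p))$ into the orthogonal idempotents $e_{P \setminus S}\prod_{p \in S}(I - e_p)$, where $S \subset P$.
Those with $\min S = M$ add up to $u_M = e_{P \setminus (M \cup M^\uparrow)} \prod_{p \in M}(I - e_p)$, which is admissible and central in $\mathcal{A}$.
For a generator of $\mathcal{A}$, the product $(a\,e_{p^\downarrow})u_M$ is $0$ if $p \in M^\uparrow$ and is $au_M$ otherwise.
Hence $\mathcal{A} = \bigoplus_M \mathcal{A}u_M$ with $\mathcal{A}u_M = J_{P \setminus (M \cup M^\uparrow)} \otimes \bigotimes_{p \in M} \mathcal{A}_p(I - e_p) \otimes I_{M^\uparrow}$.
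Now substitute $\mathcal{A}_p(I - e_p) = \bigoplus_{j \ge 1} \mathcal{A}_{p,j}$.
\end{proof}

\section{The ideal generated by the all-ones matrix}

Lemma \ref{lem:primary} and \eqref{AE} already give a basis of $\mathcal{J}$.
Here we rewrite it in terms of the factors.
For a cut $\delta = (D,H,U)$ in which $H$ is an anti-chain, put $\mathcal{K}_\delta = J_D \otimes \bigotimes_{p \in H} \mathcal{J}_p \otimes f_U$.
Let $\mathcal{K}$ be the sum of those $\mathcal{K}_\delta$ with $H \neq \emptyset$.

\begin{thm}[{\cite[Theorems 8.2 and 8.3]{W}}]\label{thm:J}
Every $\mathcal{K}_\delta$ is contained in $\mathcal{J}$, and $\mathcal{J} = \mathcal{K}\mathcal{K}$.
Moreover, with $M$ running over the anti-chains in $P$,
\[
\epsilon = \sum_M e_{M^\downarrow}\, f_{P \setminus (M \cup M^\downarrow)} \prod_{p \in M} (\epsilon_p - f_p).
\]
\end{thm}
\begin{proof}
Put $\mathcal{B}_\delta = f_U \prod_{p \in H} \mathcal{A}_p^*$.
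Since $p^\uparrow \subset U$ for $p \in H \cup U$, Proposition \ref{prop:gen} gives $\mathcal{B}_\delta \subset \mathcal{A}^*$.
Hence $\mathcal{K}_\delta = \mathcal{B}_\delta J \mathcal{B}_\delta \subset \mathcal{J}$.
By \eqref{AE}, each $E_i^*$ lies in some $\mathcal{B}_\delta$ with $H \neq \emptyset$: take $(D,H) = (M^\downarrow, M)$ if $M \neq \emptyset$, and $(D,H) = (\emptyset, \min P)$ otherwise.
If $\delta$ and $\delta' = (D',H',U')$ are chosen in this way for $E_i^*$ and $E_j^*$, then $(E_i^*Jf_U)(f_{U'}JE_j^*) \in \mathcal{K}\mathcal{K}$ is a positive multiple of $E_i^*JE_j^*$.
Thus $\mathcal{J} = \mathcal{K}\mathcal{K}$.
Finally, \eqref{AE} gives $\mathsf{k}_i = |X_{M^\downarrow}|\prod_{p \in M}\mathsf{k}_{p,i_p}$ and
\[
\mathsf{k}_i^{-1}E_i^*JE_i^* = e_{M^\downarrow}\, f_{P \setminus (M \cup M^\downarrow)} \prod_{p \in M} \mathsf{k}_{p,i_p}^{-1}E_{p,i_p}^*J_pE_{p,i_p}^*.
\]
Summing over $i \in \mathbb{I}$ yields the formula for $\epsilon$.
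\end{proof}

\section{Irreducible representations of the Terwilliger algebra}

In this section, we split $\mathcal{T}$ according to the convex subsets of $P$, and then into simple algebras.

\begin{nota}\label{nota:K}
For a convex subset $K$ of $P$, put
\begin{align*}
M &= \min K \setminus \max K, & N &= \min K \cap \max K, & L &= \max K \setminus \min K, \\
D &= K^\downarrow \setminus K, & Q &= P \setminus (K \cup K^\downarrow \cup K^\uparrow), & U &= K^\uparrow \setminus K,
\end{align*}
and $C = K \setminus (M \cup N \cup L)$.
Define
\begin{align*}
\mathcal{G}_K &= \mathcal{T}_Q \otimes \bigotimes_{p \in D \cup M} \mathcal{A}_p \otimes \bigotimes_{p \in N} \mathcal{T}_p \otimes \bigotimes_{p \in L \cup U} \mathcal{A}_p^* \otimes I_C, \\
z_K &= \epsilon_Q\, e_D\, f_U \prod_{p \in M} (I - e_p) \prod_{p \in N} (I - \epsilon_p) \prod_{p \in L} (I - f_p).
\end{align*}
\end{nota}

By convexity, these seven sets partition $P$, the sets $D$ and $D \cup Q$ are down-sets, and $U$ and $U \cup Q$ are up-sets.
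Factor by factor, $z_K$ is a central idempotent of $\mathcal{G}_K$ (possibly zero).
Since $e_p, f_p \in \mathcal{J}_p$, we have
\begin{align}\label{kill}
e_pz_K = z_Ke_p = 0 \quad (p \in \min K),
&&
f_pz_K = z_Kf_p = 0 \quad (p \in \max K).
\end{align}

\begin{lem}\label{lem:action}
The matrix $z_K$ commutes with $\mathcal{T}$, and $\mathcal{T}z_K = \mathcal{G}_Kz_K$.
\end{lem}
\begin{proof}
For a generator $g = a\,e_{p^\downarrow}$ of $\mathcal{A}$, define $g' \in \mathcal{G}_K$ by
\[
g' =
\begin{cases}
0 & \text{if $p \in K^\uparrow = L \cup C \cup U$}, \\
a & \text{if $p \in D \cup M \cup N$}, \\
a\,e_{p^\downarrow \cap Q} & \text{if $p \in Q$}.
\end{cases}
\]
Then $gz_K = g'z_K = z_Kg' = z_Kg$.
Indeed, in the first case $p^\downarrow$ meets $\min K$, and \eqref{kill} applies.
In the other two cases $p^\downarrow$ is contained in $D$ and in $D \cup Q$ respectively, and $z_K$ absorbs $e_q$ for $q \in D$.
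Dually, for a generator $g = b\,f_{p^\uparrow}$ of $\mathcal{A}^*$, the same equations hold with $g' = 0$, $b$ or $b\,f_{p^\uparrow \cap Q}$, according as $p$ lies in $K^\downarrow$, $N \cup L \cup U$ or $Q$.
By Proposition \ref{prop:gen} for $P$ and for $Q$, the matrices $g$ generate $\mathcal{T}$ and the matrices $g'$ generate $\mathcal{G}_K$.
As $z_K$ is idempotent, both assertions follow.
\end{proof}

\begin{lem}\label{lem:orth}
Each $z_K$ lies in $\mathcal{T}$, and $z_{K'}z_K = 0$ for distinct convex subsets $K$ and $K'$.
\end{lem}
\begin{proof}
Let $\pi = e_{D \cup Q}f_U$ be the idempotent of the cut $(D \cup Q, K, U)$.
Since $e_Q\epsilon_Q = e_Q$, Lemma \ref{lem:cut} shows that
\[
\pi z_K = e_Qz_K = \pi \prod_{p \in M} (I - e_p) \prod_{p \in N} (I - \epsilon_p) \prod_{p \in L} (I - f_p)
\]
lies in $\mathcal{T}$.
Since $\epsilon_Q \in \mathcal{T}_Qe_Q\mathcal{T}_Q$, Lemma \ref{lem:action} gives
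\begin{equation}\label{generate}
z_K \in (\mathcal{G}_Kz_K)(e_Qz_K)(\mathcal{G}_Kz_K) = \mathcal{T}(\pi z_K)\mathcal{T} \subset \mathcal{T}.
\end{equation}
In particular $z_K$ and $z_{K'}$ are central in $\mathcal{T}$, so by symmetry we may assume $K' \not\subset K$.
Then $K'$ meets the down-set $D \cup Q$ or the up-set $U$.
Hence $\min K'$ meets $D \cup Q$, or $\max K'$ meets $U$.
In either case $z_{K'}\pi = 0$ by \eqref{kill}, and so $z_{K'}z_K = 0$ by \eqref{generate}.
\end{proof}

\begin{lem}\label{lem:sum}
The sum of the $z_K$ over all convex subsets $K$ of $P$ is $I$.
\end{lem}
\begin{proof}
By the last two lemmas, $c = I - \sum_K z_K$ is central in $\mathcal{T}$ and satisfies $z_Kc = 0$ for all $K$.
Suppose that $c \neq 0$.
Among the cuts $(D',K,U')$ whose idempotent $\pi$ satisfies $\pi c \neq 0$, choose one with $|K|$ smallest; such cuts exist, since $(\emptyset,P,\emptyset)$ has idempotent $I$.
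Put $w = \pi c$, and use Notation \ref{nota:K} for this $K$.
We show that left multiplication by each factor of $z_K$ fixes $w$.
\begin{enumerate}
\item
An element below $K$ cannot lie in the up-set $U'$, so $D \subset D'$.
Dually, $U \subset U'$.
Hence $e_Dw = f_Uw = w$.
\item
The set $V = U' \cap Q$ is an up-set in $Q$, so $f_V \in \mathcal{T}_Q$ by Lemma \ref{lem:cut}.
The part of $\pi$ belonging to $Q$ is $e_{Q \setminus V}f_V$, which is a scalar multiple of $f_VJ_Qf_V \in \mathcal{J}_Q$.
Hence $\epsilon_Qw = w$.
\item
If $p \in \min K$, then $(D' \cup \{p\}, K \setminus \{p\}, U')$ is a cut with idempotent $e_p\pi$, so $e_pw = 0$ by minimality.
Dually, $f_pw = 0$ if $p \in \max K$.
\item
Let $p \in N$ and $t \in \mathcal{T}_p$.
By Lemma \ref{lem:cut}, $t\pi$ commutes with $c$, so $tw = \pi(t\pi)c = w(t\pi)$.
Thus $e_ptw = 0$ by the previous step.
Since $\epsilon_p \in \mathcal{T}_pe_p\mathcal{T}_p$, we obtain $\epsilon_pw = 0$.
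\end{enumerate}
Therefore $w = z_Kw = \pi z_Kc = 0$, a contradiction.
\end{proof}

Let $\mathcal{T}_p = \bigoplus_{k=0}^{t_p} \mathcal{T}_{p,k}$ be the decomposition into simple ideals, with $\mathcal{T}_{p,0} = \mathcal{J}_p$, and let $\varepsilon_{p,k}$ be the identity element of $\mathcal{T}_{p,k}$.
As in Section 5, $\mathcal{A}_{p,j}$ $(0 \le j \le l_p)$ are the simple ideals of $\mathcal{A}_p$, with identity elements $E_{p,j}$.
Let $\mathbb{T}$ be the set of triples
\begin{align*}
(i,j,k) = \left((i_p)_{p \in L}, (j_p)_{p \in M}, (k_p)_{p \in N}\right),
&&
1 \le i_p \le d_p, \quad 1 \le j_p \le l_p, \quad 1 \le k_p \le t_p,
\end{align*}
where $(M,N,L)$ comes from a convex subset $K$.
The triple determines $K$, because a convex set is determined by its minimal and maximal elements.

\begin{thm}[{\cite[Theorems 9.10 and 9.11]{W}}]\label{thm:T}
Referring to Notation \ref{nota:K}, we have $\mathcal{T} = \bigoplus_{(i,j,k) \in \mathbb{T}} \mathcal{T}_{i,j,k}$, where
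\begin{equation}\label{Tijk}
\mathcal{T}_{i,j,k} = \mathcal{J}_Q \otimes J_D
\otimes \bigotimes_{p \in M} \mathcal{A}_{p,j_p}
\otimes \bigotimes_{p \in N} \mathcal{T}_{p,k_p}
\otimes \bigotimes_{p \in L} E_{p,i_p}^*
\otimes I_C \otimes f_U.
\end{equation}
Each $\mathcal{T}_{i,j,k}$ is a two-sided ideal of $\mathcal{T}$ and a central simple algebra.
The primitive central idempotents of $\mathcal{T}$ are
\begin{align*}
\epsilon_Q \otimes e_D
\otimes \bigotimes_{p \in M} E_{p,j_p}
\otimes \bigotimes_{p \in N} \varepsilon_{p,k_p}
\otimes \bigotimes_{p \in L} E_{p,i_p}^*
\otimes I_C \otimes f_U,
&&
(i,j,k) \in \mathbb{T}.
\end{align*}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:action}--\ref{lem:sum}, $\mathcal{T}$ is the direct sum of its ideals
\[
\mathcal{T}z_K = \mathcal{G}_Kz_K = \mathcal{J}_Q \otimes J_D
\otimes \bigotimes_{p \in M} \mathcal{A}_p(I - e_p)
\otimes \bigotimes_{p \in N} \mathcal{T}_p(I - \epsilon_p)
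\otimes \bigotimes_{p \in L} \mathcal{A}_p^*(I - f_p)
\otimes I_C \otimes f_U.
\]
Substitute the decompositions into simple ideals
\begin{align*}
\mathcal{A}_p(I - e_p) = \bigoplus_{j=1}^{l_p} \mathcal{A}_{p,j}, &&
\mathcal{T}_p(I - \epsilon_p) = \bigoplus_{k=1}^{t_p} \mathcal{T}_{p,k}, &&
\mathcal{A}_p^*(I - f_p) = \bigoplus_{i=1}^{d_p} \langle E_{p,i}^* \rangle,
\end{align*}
and distribute.
Each resulting summand \eqref{Tijk} is a tensor product of full matrix algebras.
So it is a full matrix algebra, and its identity element is the tensor product of those of its factors.
\end{proof}

\begin{rem}
We check that the index set and the summands are exactly those of \cite{W}.

First, \cite{W} lets $(M,N,L)$ run over the triples such that $M \cup N$ and $N \cup L$ are anti-chains, $M \subset L^\downarrow$ and $L \subset M^\uparrow$.
The triple of a convex set has these properties.
Conversely, given such a triple, let $K$ be the set of all $r$ with $p \le r \le q$ for some $p \in M \cup N$ and $q \in N \cup L$.
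Then $K$ is convex, $\min K = M \cup N$ and $\max K = N \cup L$.
No element of $M$ is maximal in $K$ and no element of $L$ is minimal, so the triple of $K$ is $(M,N,L)$.
From $K^\uparrow = M^\uparrow \cup N^\uparrow$ and $K^\downarrow = N^\downarrow \cup L^\downarrow$ we get the expressions used in \cite{W}:
\begin{align*}
C &= M^\uparrow \cap L^\downarrow, &
Q &= P \setminus (M^\uparrow \cup N^\uparrow \cup N \cup N^\downarrow \cup L^\downarrow), \\
D &= N^\downarrow \cup (L^\downarrow \setminus (M \cup M^\uparrow)), &
U &= N^\uparrow \cup (M^\uparrow \setminus (L \cup L^\downarrow)).
\end{align*}

Second, \cite{W} initially defines $\mathcal{T}_{i,j,k}$ by generating subspaces.
In our terms, there is one for each cut $(D', K \cup H, U')$ of $P$ with $H$ an anti-chain in $Q$ and $K \cup H \neq \emptyset$.
It is obtained from \eqref{Tijk} by replacing $\mathcal{J}_Q \otimes J_D \otimes f_U$ with $J_{D'} \otimes \bigotimes_{p \in H} \mathcal{J}_p \otimes f_{U'}$.
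Every such cut has $D \subset D'$ and $U \subset U'$, and every cut $\delta = (D'',H,U'')$ of $Q$ extends to the cut $(D \cup D'', K \cup H, U \cup U'')$ of $P$.
So the generating subspaces arise from \eqref{Tijk} by replacing $\mathcal{J}_Q$ with the spaces $\mathcal{K}_\delta$ for $Q$.
By Theorem \ref{thm:J} for $Q$ (or trivially, if $Q = \emptyset$), they generate the algebra \eqref{Tijk}.
\end{rem}

\section{Special cases}

In this section, we read off some earlier results by listing the convex subsets.

\subsection{Direct products}

Let $P$ consist of two incomparable elements $1$ and $2$.
Every subset $K$ is convex, with $N = K$ and $Q = P \setminus K$.
Also $\mathcal{J}_Q = \bigotimes_{p \in Q} \mathcal{J}_p$ by Lemma \ref{lem:primary} and \eqref{AE}.
Theorem \ref{thm:T} therefore gives the following.

\begin{cor}[{cf.\ \cite[Theorem 3.1]{HKM}}]
The simple ideals of the Terwilliger algebra of $\mathfrak{X}_1 \times \mathfrak{X}_2$ are $\mathcal{T}_{1,k} \otimes \mathcal{T}_{2,k'}$, for $0 \le k \le t_1$ and $0 \le k' \le t_2$.
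\end{cor}

\subsection{Wreath products}

Let $P$ be the chain $1 < 2$.
The convex subsets $\emptyset$, $\{1\}$, $\{2\}$ and $P$ give, in this order, the four terms below.

\begin{cor}[{cf.\ \cite[Proposition 5.2]{MX}}]
The Terwilliger algebra of $\mathfrak{X}_1 \wr \mathfrak{X}_2$ decomposes into simple ideals as
\[
\mathcal{J} \oplus \bigoplus_{k=1}^{t_1} \left(\mathcal{T}_{1,k} \otimes E_{2,0}^*\right)
\oplus \bigoplus_{k=1}^{t_2} \left(J_1 \otimes \mathcal{T}_{2,k}\right)
\oplus \bigoplus_{j=1}^{l_1} \bigoplus_{i=1}^{d_2} \left(\mathcal{A}_{1,j} \otimes E_{2,i}^*\right).
\]
\end{cor}

\subsection{One-class factors}

Let $P$ be arbitrary and $d_p = 1$ for all $p$; the case of a chain is the subject of \cite{BST}.
Here $l_p = 1$, and $\mathcal{T}_p = \langle I \rangle + \mathcal{J}_p$ because $\mathcal{T}_p$ is generated by $I$, $e_p$ and $f_p$.
Since $\epsilon_p$ has rank $2$, the algebra $\mathcal{T}_p(I - \epsilon_p)$ is zero if $|X_p| = 2$ and is one-dimensional otherwise.

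\begin{cor}
If all factors have one class, then $\mathcal{T}$ has exactly one simple ideal for each convex subset $K$ such that $|X_p| \ge 3$ for all $p \in \min K \cap \max K$.
The degree of this matrix algebra is the number of anti-chains in $Q = P \setminus (K \cup K^\downarrow \cup K^\uparrow)$.
\end{cor}

\end{document}
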